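# L2 schemes for subdiffusion without step-ratio thresholds: Green's function bounds and maximum-norm error estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing analyses of the L2 discretizations of the Caputo derivative confine the ratios of adjacent time steps to particular intervals and work in Hilbert-space norms. We prove a scalar stability inequality with explicit constants that holds on every mesh. From it we deduce that the discrete Green's function obeys the same upper bound as the continuous one, in Banach spaces and on a class of meshes containing all quasi-graded meshes. Kopteva's pointwise-in-time error bounds of order $3-\alpha$ therefore hold with all of her additional step-ratio hypotheses removed. They also hold in the maximum norm, a case she left open.

## 1. Setting and results

Let $0<\alpha<1$, $\omega(t)=t^{-\alpha}/\Gamma(1-\alpha)$ and $\partial^\alpha u(t)=\int_0^t\omega(t-s)u'(s)\,ds$. For a mesh $0=t_0<\dots<t_M=T$ with $M\ge2$, put
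$$I_j=(t_{j-1},t_j),\quad \tau_j=t_j-t_{j-1},\quad \rho_j=\tau_j/\tau_{j-1},\quad x_{mj}=t_m-t_{j-1}\quad(j\le m).$$
An L2 operator has the form $\delta U^m=\partial^\alpha(\Pi^mU)(t_m)$, where $\Pi^m$ is one of two interpolants.

* *Forward* [6, 10]: $\Pi^1$ is linear. For $m\ge2$, $\Pi^m$ is quadratic, with nodes $t_{j-1},t_j,t_{j+1}$ on $I_j$ for $j<m$, and nodes $t_{m-2},t_{m-1},t_m$ on $I_m$.
* *Backward* [4, 9]: $\Pi^m$ is linear on $I_1$, and quadratic with nodes $t_{j-2},t_{j-1},t_j$ on $I_j$ for $j\ge2$.

Our theorems hold for both. We write $\delta_1$ for the L1 operator, which uses piecewise linear interpolation. A mesh is *quasi-graded* with exponent $r\ge1$ if
$$\tau_1\simeq M^{-r},\qquad \tau_j\simeq t_j/j,\qquad t_j\simeq\tau_1j^r. \tag{1}$$

### Previous results

Lv and Xu [10] analysed the forward scheme on uniform meshes for smooth solutions. The best results on nonuniform meshes that we know are the following.

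* Kopteva [6] proved the bound (4) below, with $\nu=\alpha$, in $L_2(\Omega)$ for self-adjoint elliptic operators. Besides (1), she assumes $\rho_j\ge\rho_{j+1}\ge1$, and $\rho_j\le\bar\rho(\alpha)$ after a bounded number of steps. She observed the corresponding $L_\infty(\Omega)$ convergence numerically and noted that it was unclear how to extend the analysis to that norm. Semilinear equations are treated in [7].
* Kopteva and Wang [9] proved pointwise-in-time $L_2(\Omega)$ bounds for the backward scheme on graded meshes. They allow semilinear equations and singularities $t^\nu$ with $\nu\in(0,1)\cup(1,2)$. Their inverse-monotonicity theorem assumes $1\le\rho_j\le1+\varepsilon$.
* Quan and Wu [13] proved $H^1$ stability of the forward scheme for $0.4573\ldots\le\rho_j\le3.5615\ldots$. Their convergence rate on modified graded meshes is $(5-\alpha)/2$.
* Quan, Wang, Wang and Yang [12] proved the $L_2(\Omega)$ error bound $C\max_{j\le m}\tau_j^{3-\alpha}t_j^{2\alpha-3}$ for the forward scheme when $0.86\le\rho_j\le1.16$.

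### New results

For a mesh function $U$ put
$$d_m(U)=\frac{U^m-U^{m-1}}{\tau_m},\qquad e_m(U)=d_m(U)-d_{m-1}(U),\qquad q_m(U)=\frac{e_m(U)}{\tau_{m-1}+\tau_m},$$
with the conventions $d_0=0$ and $q_1=0$. For $m\ge2$, $q_m$ is the second divided difference.

**Theorem 1 (arbitrary meshes).** *Let $\lambda\ge0$. Let $U,V$ be real mesh functions with $U^0=V^0=0$ and $(\delta+\lambda)U=(\delta_1+\lambda)V$. Then $e_1(U)=e_1(V)$, and on every mesh*
$$\tau_M|q_M(U)|+\sum_{j=2}^{M-1}\frac{\rho_{j+1}^2}{1+\rho_{j+1}+\rho_{j+1}^2}\,\tau_j|q_j(U)|\le\sum_{m=2}^M|e_m(V)|.$$

For the other results we assume that, for some $\Lambda\ge1$ and $\kappa\in(0,1]$,
$$\max\{\tau_j,\tau_m\}\le\Lambda\min\{\tau_j,\tau_m\}^{\kappa}\,x_{mj}^{1-\kappa}\qquad(1\le j\le m\le M). \tag{M}$$
Here $\Lambda$ may be arbitrarily large and $\kappa$ arbitrarily small.

Every quasi-graded mesh satisfies (M) with $\kappa=1/r$. Indeed, $\tau_j\simeq\tau_1j^{r-1}$, so $\tau_j\simeq\tau_m$ if $j\le m\le2j$, while $x_{mj}\simeq\tau_1m^r$ if $m>2j$. For example, one may multiply the steps of a standard graded mesh by arbitrary factors in $[1,R]$, for any fixed $R$.

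**Theorem 2 (Green's function bound).** *Assume (M). There are $\vartheta\in(0,\pi/2)$ and $C$, depending only on $\alpha,\Lambda,\kappa$, with the following property. Let $A$ be a closed operator in a complex Banach space $X$ such that*
$$\|(z-A)^{-1}\|\le C_A/|z|\qquad\text{for }z\ne0,\ |\arg z|\ge\vartheta. \tag{S}$$
*Then the solution of $\delta U^m+AU^m=F^m$, $U^0=0$, satisfies*
$$\|U^m\|\le CC_A\sum_{j=1}^m\tau_j\,(t_m-t_{j-1})^{\alpha-1}\|F^j\|. \tag{2}$$

**Theorem 3 (error bounds).** *Assume (M) and (S), and let $f(t,\cdot):X\to X$ be Lipschitz with constant $L$ for all $t$. Let $u\in C([0,T];X)\cap C^3((0,T];X)$ solve $\partial^\alpha u+Au=f(t,u)$, and suppose that for some $\nu\in(0,2]$*
$$\|u''(t)\|+t\|u'''(t)\|\le C_ut^{\nu-2}. \tag{R}$$
*If $L>0$, assume that $\max_j\tau_j$ is sufficiently small in terms of $\alpha,\Lambda,\kappa,C_A,L$. Then the scheme $\delta U^m+AU^m=f(t_m,U^m)$, $U^0=u(0)$, has a unique solution, and*
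$$\|u(t_m)-U^m\|\le C\sum_{n=1}^m\tau_n^{4-\alpha}\,t_n^{\nu-3}\,(t_m-t_{n-1})^{\alpha-1}, \tag{3}$$
*where $C=C(\alpha,\nu,\Lambda,\kappa,C_A,C_u,L,T)$. On every quasi-graded mesh, with $r_\nu=r(1+\nu-\alpha)$,*
$$\|u(t_m)-U^m\|\lesssim\mathcal E^m:=\begin{cases}M^{-r_\nu}\,t_m^{\alpha-1},&r_\nu<3-\alpha,\\ M^{\alpha-3}\,t_m^{\alpha-1}\,[1+\ln(t_m/t_1)],&r_\nu=3-\alpha,\\ M^{\alpha-3}\,t_m^{\nu-(3-\alpha)/r},&r_\nu>3-\alpha.\end{cases} \tag{4}$$

The bounds on $u'$ and $u'''$ assumed in [6] imply (R) with $\nu=\alpha$, by interpolation on $[t/2,t]$. In that case $\mathcal E^m$ is exactly the bound of [6].

**Corollary 4 (maximum norm).** *Let the mesh be quasi-graded.*

*(a) Let $A=-\nabla\cdot(a\nabla)+c$ on a bounded domain $\Omega$, with homogeneous Dirichlet conditions. Suppose that $a$ is real, symmetric, bounded and uniformly elliptic, and that $0\le c\in L_\infty(\Omega)$. Then (S) holds, and so Theorem 3 applies, in $X=L_p(\Omega)$ for every $1\le p\le\infty$.*

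*(b) Let $A=-\Delta$ on a smooth bounded convex planar domain, and let $f$ be independent of $u$. Suppose that (R) holds in $L_\infty$ with $\nu=\alpha$, and that $\|u(t)\|_{W^2_\infty}+t^{1-\alpha}\|u'(t)\|_{W^2_\infty}\lesssim1$. Discretize in space by linear finite elements on quasi-uniform triangulations, starting from the Ritz projection of $u(0)$. Then*
$$\|u(t_m)-u_h^m\|_{L_\infty}\lesssim\mathcal E^m+h^2|\ln h|.$$

**Method.** We precondition the L2 scheme by the L1 scheme and estimate the total variation of the slopes. The key is a set of convexity properties of L1 solutions that hold on any mesh.

Three ingredients are borrowed. The sign argument based on log-convexity goes back to Kaluza; see [3] for nonuniform meshes. The barriers in Lemma 7 are adapted from Kopteva and Meng [8]. The commutator argument in Lemma 8 is in the spirit of Jaffard [5].

## 2. The shape of L1 solutions

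In Sections 2 and 3 the mesh is arbitrary. In Sections 2–4, mesh functions are real and vanish at $t_0$. We identify them with their piecewise linear interpolants, extended by zero to $t<0$, and regard $\delta,\delta_1$ as lower triangular matrices.

Fix $\lambda\ge0$ and put
$$K=\omega+\lambda,\qquad k(t)=-K'(t)=\frac{\alpha t^{-1-\alpha}}{\Gamma(1-\alpha)}.$$
The function $K$ is decreasing and log-convex. For Lipschitz $W$ vanishing on $t\le0$,
$$(\partial^\alpha+\lambda)W(t)=\int_{-\infty}^tK(t-s)W'(s)\,ds.$$

We say that $z$ *crosses the level $\ell$ on $(-\infty,b)$* if there is a finite $s_*\le b$ such that $z\le\ell$ on $(-\infty,s_*)$ and $z\ge\ell$ on $(s_*,b)$. The case $s_*=b$ is allowed.

**Lemma 5.** *Fix $j<M$. Let $z$ be a bounded measurable function that vanishes for $s<t_{j-1}$ and equals a constant $z_n$ on each $I_n$ with $n>j$. For $\ell\ge0$ and $n\ge j$ put*
$$F(t)=\int_{-\infty}^tK(t-s)z(s)\,ds,\qquad \Phi_{n,\ell}(t)=\lambda\ell+\int_{-\infty}^{t_n}k(t-s)(\ell-z(s))\,ds\quad(t>t_n).$$

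*(a) If $z$ crosses $\ell$ on $(-\infty,t_n)$ at $s_*$, then $(t-s_*)^{1+\alpha}\Phi_{n,\ell}(t)$ is nondecreasing.*

*(b) If $F(t_j)=F(t_{j+1})$ and $\Phi_{j,\ell}\ge0$ on $I_{j+1}$, then $z_{j+1}\le\ell$.*

*(c) Suppose that $F(t_j)\le a=F(t_{j+1})=\dots=F(t_M)$ with $a\ge0$. Suppose also that $z$ crosses every level $\ell\in[0,\max\{z_{j+1},0\}]$ on $(-\infty,t_j)$. Then $z_{j+1}\ge z_{j+2}\ge\dots\ge z_M\ge0$.*

*Proof.* (a) The ratio $(t-s_*)/(t-s)$ increases with $t$ when $s<s_*$, where $\ell-z\ge0$. It decreases when $s>s_*$, where $\ell-z\le0$. Also $\lambda\ell\ge0$.

(b) Since $K(t-t_n)=\lambda+\int_{-\infty}^{t_n}k(t-s)\,ds$, differentiation gives
$$F'(t)=\Phi_{n,\ell}(t)+(z_{n+1}-\ell)K(t-t_n)\qquad(t\in I_{n+1}). \tag{5}$$
Take $n=j$ and integrate over $I_{j+1}$.

(c) We first prove nonnegativity by induction. Let $j\le n<M$ and suppose $z_i\ge0$ for $j<i\le n$. Then $z$ crosses $0$ on $(-\infty,t_n)$ at some $s_*$. By log-convexity, $R(s)=K(t_{n+1}-s)/K(t_n-s)$ is nonincreasing, with values in $[0,1]$; we set $R(t_n)=0$. Hence
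$$\int_{-\infty}^{t_n}K(t_{n+1}-s)z(s)\,ds\le R(s_*)F(t_n)\le a=F(t_{n+1}).$$
This forces $z_{n+1}\ge0$.

Next let $j<n<M$, suppose $z_{j+1}\ge\dots\ge z_n$, and take $\ell=z_n$. Then $z$ crosses $\ell$ on $(-\infty,t_{n-1})$. By (5),
$$\int_{I_n}\Phi_{n-1,\ell}=F(t_n)-F(t_{n-1})\ge0.$$
So $\Phi_{n-1,\ell}$ is nonnegative at some point of $I_n$, and by (a) it is nonnegative on $I_{n+1}$. There it coincides with $\Phi_{n,\ell}$. Integrating (5) over $I_{n+1}$ gives $z_{n+1}\le z_n$. ∎

Integration by parts gives
$$\delta_1W^m=\omega(t_m)W^m+\int_0^{t_m}k(t_m-s)(W^m-W(s))\,ds.$$
Thus $\delta_1+\lambda$ has positive diagonal and nonpositive off-diagonal entries, and
$$H=H(\lambda):=(\delta_1+\lambda)^{-1}\ge0$$
entrywise. Let $H_j$ be its $j$th column.

Let $\beta_j(s)=(s-t_{j-1})(t_j-s)$ on $I_j$, and $\beta_j=0$ elsewhere. For $m\ge j$ put
$$b_{mj}=-(\partial^\alpha+\lambda)\beta_j(t_m)=\int_{I_j}k(t_m-s)\beta_j(s)\,ds>0.$$
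On $I_j$, a quadratic interpolant equals the linear interpolant minus $\beta_j$ times the second divided difference. Therefore
$$(\delta-\delta_1)U^m=\begin{cases}b_{mm}q_m+\sum_{j<m}b_{mj}q_{j+1}&\text{(forward)},\\ \sum_{j\le m}b_{mj}q_j&\text{(backward)}.\end{cases} \tag{6}$$
In particular, $\delta_{mm}\ge\tau_m^{-\alpha}/\Gamma(2-\alpha)$.

Define the nonnegative mesh functions
$$g_j=b_{jj}H_j,\qquad \chi_j=\sum_{m>j}b_{mj}H_m,\qquad \psi_j=g_j+\chi_j.$$
Here $g_j$ and $\psi_j$ vanish up to $t_{j-1}$, and $\chi_j$ vanishes up to $t_j$. Put
$$v_j=d_j(g_j)=d_j(\psi_j)>0,\qquad c_j=\tau_j+v_j,$$
and, for $j<M$,
$$p_j=-d_{j+1}(g_j),\qquad w_j=-d_{j+1}(\psi_j),\qquad \gamma_j=d_{j+1}(\chi_j)=p_j-w_j>0.$$

**Lemma 6.** *For $j<M$:*

1. *$v_j\le\tau_j$ and $p_jc_{j+1}\le v_j\tau_j$.*
2. *$H_j$, $g_j$ and $\psi_j$ are nonincreasing and convex on $[t_j,T]$.*
3. *$v_j+w_j\le\tau_j$.*
4. *$\sum_{m\ge j+2}|e_m(\chi_j)|\le\gamma_j+\tau_j$.*

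*Proof. Part 1.* Let $\bar K_n$ be the mean of $K$ on $(0,\tau_n)$, and let $\zeta_n=K(\tau_n)/\bar K_n\in(0,1)$. Then
$$v_n\tau_n\bar K_n=b_{nn}=\int_0^{\tau_n}(K(\sigma)-K(\tau_n))(\tau_n-2\sigma)\,d\sigma\le\tau_n^2(\bar K_n-K(\tau_n)).$$
So $v_n\le\tau_n(1-\zeta_n)$. The equation for $g_j$ at $t_{j+1}$ gives
$$p_j\tau_{j+1}\bar K_{j+1}=v_j\int_{I_j}K(t_{j+1}-s)\,ds\le v_j\tau_jK(\tau_{j+1}).$$
Hence $p_jc_{j+1}\le v_j\tau_j\zeta_{j+1}(2-\zeta_{j+1})\le v_j\tau_j$.

*Parts 2 and 3.* For $z=-H_j'$ we have $z\le0$ before $t_j$, $F(t_j)=-1$, and $F(t_n)=0$ for $n>j$. So Lemma 5(c) applies.

For $z=-(\psi_j+\beta_j)'$ we have $F(t_n)=0$ for all $n\ge j$. On $I_j$, this $z$ increases from $-\tau_j-v_j$ to $\tau_j-v_j$. It therefore crosses every level $\ell\ge0$ on $(-\infty,t_j)$, and Lemma 5(c) applies again. With $\ell=\tau_j-v_j\ge0$ we have $z\le\ell$ before $t_j$, so $\Phi_{j,\ell}\ge0$. Lemma 5(b) gives $w_j\le\tau_j-v_j$.

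*Part 4.* We write $\chi_j'$ as a difference of two nonincreasing functions. Put $\tau=\tau_j$ and use the variable $\sigma=t_j-s\in(0,\tau)$ on $I_j$, so that $-\beta_j'(s)=\tau-2\sigma$. For $0<\sigma_0\le\tau/4$ set
$$h_2(\sigma)=(\tau/2-2\sigma)\mathbf 1_{\sigma<\sigma_0}\ge0,\qquad h_1(\sigma)=\tau-2\sigma-h_2(\sigma),$$
$$a=\int_0^\tau Kh_1=b_{jj}-\int_0^{\sigma_0}Kh_2.$$
Choose the largest $\sigma_0\in(0,\tau/4]$ for which $a\ge0$. Then $\sigma_0=\tau/4$ or $a=0$.

Let $Y$ and $Z$ vanish before $t_{j-1}$ and equal $-h_2$ and $h_1$, respectively, on $I_j$. Continue each by constants on the intervals $I_n$, $n>j$, so that its function $F$ satisfies $F(t_n)=a$ for all $n>j$. Then $Y-Z=\beta_j'$ before $t_j$, and the convolution of $Y-Z$ with $K$ vanishes at all later nodes. These conditions characterize $(\chi_j+\beta_j)'$. Thus
$$\chi_j'=Y-Z\quad\text{on }(t_j,T).$$

Lemma 5(c) applies to $Y$, because $Y\le0$ before $t_j$. The function $Z$ has $F(t_j)=a$, and it crosses each $\ell\in[0,\tau/2]$ at $\sigma=(\tau-\ell)/2$. We claim that $Z_{j+1}\le\tau/2$.

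Since $h_1=\tau/2$ for $\sigma<\sigma_0$, the function $\Phi_{j,\tau/2}$ associated with $Z$ is continuous up to $t_j$. By Lemma 5(a) and (b), the claim follows if
$$\Phi_{j,\tau/2}(t_j)=\frac\tau2K(\sigma_0)-\int_{\sigma_0}^\tau k(\sigma)(\tau-2\sigma)\,d\sigma\ge0. \tag{7}$$
If $\sigma_0=\tau/4$, this holds because $\tau-2\sigma\le\tau/2$ in the integral. If $a=0$, integration by parts gives
$$K(\sigma_0)\sigma_0\Big(\frac\tau2-\sigma_0\Big)+\int_0^{\sigma_0}k(\sigma)\sigma\Big(\frac\tau2-\sigma\Big)d\sigma=b_{jj}=\int_0^\tau k(\sigma)\sigma(\tau-\sigma)\,d\sigma.$$
Consequently
$$\frac\tau2\sigma_0K(\sigma_0)\ge\int_{\sigma_0}^\tau k(\sigma)\sigma(\tau-\sigma)\,d\sigma\ge\sigma_0\int_{\sigma_0}^\tau k(\sigma)(\tau-2\sigma)\,d\sigma,$$
which is (7).

Lemma 5(c) now applies to $Z$ as well. Both sequences are nonnegative and nonincreasing, so
$$\sum_{m\ge j+2}|e_m(\chi_j)|\le Y_{j+1}+Z_{j+1}=\gamma_j+2Z_{j+1}\le\gamma_j+\tau.\qquad∎$$

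## 3. Proof of Theorem 1

Consider the forward scheme and write $q_j=q_j(U)$. By (6),
$$V=U+\sum_{j\le M}q_jg_j+\sum_{j<M}q_{j+1}\chi_j. \tag{8}$$
Since $q_1=0$, we have $e_1(V)=e_1(U)$. For $m\ge2$ define
$$D_m=\tau_{m-1}+\gamma_{m-1}+c_m,\qquad \theta_m=\frac{v_{m-1}+p_{m-1}}{D_m},\qquad y_m=q_m-\theta_mq_{m-1}.$$
Applying $e_m$ to (8) gives
$$D_my_m=e_m(V)-\sum_{j\le m-2}e_m(q_jg_j+q_{j+1}\chi_j). \tag{9}$$

By Lemma 6, $v_j+p_j\le\tau_j+\gamma_j$ and $(v_j+p_j)c_{j+1}\le v_j(c_{j+1}+\tau_j)$. Hence
$$\theta_{j+1}\ge0,\qquad 1-\theta_{j+1}\ge c_{j+1}/D_{j+1},\qquad \theta_{j+1}c_{j+1}\le v_j. \tag{10}$$
Writing $\theta=\theta_{j+1}$, we have
$$q_jg_j+q_{j+1}\chi_j=q_j\big[(1-\theta)g_j+\theta\psi_j\big]+y_{j+1}\chi_j.$$
The function in brackets is convex and nonincreasing on $[t_j,T]$. So the sum of its $|e_m|$ over $m\ge j+2$ is at most the modulus of its slope on $I_{j+1}$. By (10), that modulus is
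$$p_j-\theta\gamma_j=\theta(\tau_j+c_{j+1})-v_j\le\theta\tau_j.$$
Together with part 4 of Lemma 6, this gives
$$\sum_{m\ge j+2}|e_m(q_jg_j+q_{j+1}\chi_j)|\le\theta_{j+1}\tau_j|q_j|+(D_{j+1}-c_{j+1})|y_{j+1}|.$$
Take absolute values in (9), sum over $m$, and cancel the terms $D_m|y_m|$. The result is
$$\sum_{m=2}^Mc_m|y_m|\le\sum_{m=2}^M|e_m(V)|+\sum_{j=2}^{M-1}\theta_{j+1}\tau_j|q_j|.$$
By (10), $c_m|y_m|\ge(\tau_m+v_m)|q_m|-v_{m-1}|q_{m-1}|$. The left side is therefore at least $\sum_{m=2}^M\tau_m|q_m|$.

Finally, $c_{j+1}\ge\tau_{j+1}$ and $\gamma_j\le p_j\le\tau_j^2/\tau_{j+1}$. Hence
$$1-\theta_{j+1}\ge\frac{c_{j+1}}{c_{j+1}+\tau_j+\gamma_j}\ge\frac{\rho_{j+1}^2}{1+\rho_{j+1}+\rho_{j+1}^2},$$
which proves the theorem for the forward scheme.

For the backward scheme, (8) holds with $(g_j,\chi_j)$ replaced by $(\psi_j,0)$. Then $(p_j,\gamma_j)$ becomes $(w_j,0)$. Since $0\le w_j\le p_j$, all statements of Lemma 6 remain true after this replacement, and the same proof applies. ∎

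## 4. The scalar Green's function

From now on assume (M). In Sections 4 and 5, implied constants depend only on $\alpha,\Lambda,\kappa$. In particular, they do not depend on $\lambda$. Put
$$\eta=\min\{\alpha/2,\ \kappa(1-\alpha)\}.$$

Taking $m=j+1$ in (M) shows that adjacent steps differ by a factor of at most $(2\Lambda)^{1/\kappa}$. It follows that
$$\int_{I_j}k(t_m-s)(t_j-s)\,ds\lesssim\tau_j^2x_{mj}^{-1-\alpha},\qquad b_{mj}\lesssim\tau_j^3x_{mj}^{-1-\alpha}. \tag{11}$$
We use two elementary facts repeatedly. First, if $j\le n\le m$ and $x_{nj}<x_{mj}/2$, then $x_{mn}>x_{mj}/2$. Second, for nonincreasing $\phi\ge0$,
$$\sum_{n=j}^m\tau_n\phi(x_{nj})\le\int_0^{x_{mj}}\phi,\qquad \sum_{n=j}^m\tau_n\phi(x_{mn})\le\int_0^{x_{mj}}\phi. \tag{12}$$

**Lemma 7.** *With $x=x_{mj}$,*
$$H_{mj}\lesssim\frac{\tau_jx^{\alpha-1}}{1+\lambda x^\alpha},\qquad \lambda\sum_nH_{mn}\le1, \tag{13}$$
$$\sum_{n=j}^mH_{mn}\Big(\frac{\tau_j}{x_{nj}}\Big)^{1+\eta}\lesssim\frac{\tau_jx^{\alpha-1}}{1+\lambda x^\alpha}. \tag{14}$$
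*For $\lambda=0$, (14) also holds with $H_{mn}$ replaced by $\tau_nx_{mn}^{\alpha-1}$.*

*Proof.* First let $\lambda=0$. By translation and scaling we may assume $t_{j-1}=0$ and $\tau_j=\varepsilon$, where $\varepsilon\in(0,1)$ will be a small constant.

Let $B_p(t)=\min\{p^{\alpha-2}t,\ t^{\alpha-1}\}$. For $t\le p$ we have $\partial^\alpha B_p=p^{\alpha-2}t^{1-\alpha}/\Gamma(2-\alpha)$. For $t>p$, since $\omega*t^{\alpha-1}$ is constant,
$$\partial^\alpha B_p(t)=\int_0^pk(t-s)(s^{\alpha-1}-B_p(s))\,ds\ge0.$$
Hence $B=\int_1^\infty p^{-1-\eta}B_p\,dp$ satisfies
$$B(t)\lesssim t^{\alpha-1},\qquad \partial^\alpha B(t)\gtrsim\min\{t^{1-\alpha},t^{-1-\eta}\}.$$
Explicitly, $B(t)=t/(2-\alpha+\eta)$ for $t\le1$, and
$$B(t)=\frac{t^{\alpha-1}(1-t^{-\eta})}{\eta}+\frac{t^{\alpha-1-\eta}}{2-\alpha+\eta}\qquad(t\ge1).$$
So $B\in C^1$ and $|B''(t)|\lesssim t^{\alpha-3}\mathbf 1_{t>1}$.

At nodes $t_m\le1$ we have $\delta_1B=\partial^\alpha B$. Now let $t=t_m>1$, and let $E$ be the linear interpolation error of $B$. It vanishes on $I_n$ unless $t_n>1$. In that case, for $s\in I_n$ and $n\le m$, we have $s\simeq t_n$, $\tau_n\lesssim\varepsilon^\kappa s^{1-\kappa}$, and
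$$|E(s)|\lesssim s^{\alpha-3}\tau_n\min\{\tau_n,t-s\}.$$
Split $\int_0^tk(t-s)|E(s)|\,ds$ at $t/2$, and use $s^{-2\kappa}\lesssim s^{-\eta}$ for $s\gtrsim1$. This gives
$$|\delta_1B^m-\partial^\alpha B(t)|\lesssim\varepsilon^{2\kappa}t^{-1-\alpha}\int_0^ts^{\alpha-1-\eta}ds+t^{\alpha-3}(\varepsilon^\kappa t^{1-\kappa})^{2-\alpha}\lesssim\varepsilon^\kappa t^{-1-\eta}.$$
Fix $\varepsilon$ so small that $\delta_1B^m\ge0$ for all $m\ge j$. Since $\delta_1B^j\gtrsim1$ and $H(0)\ge0$, we get $H_{mj}(0)\lesssim B(t_m)$. In the original variables, $H_{mj}(0)\lesssim\tau_jx^{\alpha-1}$.

Now let $\lambda\ge0$. At the nodes, $\delta_1(t-t_{j-1})_+=(t-t_{j-1})_+^{1-\alpha}/\Gamma(2-\alpha)$. Applying $H(0)$ gives $\sum_{n=j}^mH_{mn}(0)\ge\Gamma(2-\alpha)x^\alpha$. By the resolvent identity and the monotonicity of $H_j$ in Lemma 6,
$$H_{mj}(0)=H_{mj}(\lambda)+\lambda\sum_{n=j}^mH_{mn}(0)H_{nj}(\lambda)\ge H_{mj}(\lambda)\big(1+\Gamma(2-\alpha)\lambda x^\alpha\big).$$
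This is the first bound in (13). The second follows from $(\delta_1+\lambda)\mathbf 1\ge\lambda\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

For (14), first take the terms with $x_{nj}<x/2$. There $H_{mn}\lesssim\tau_nx^{\alpha-1}/(1+\lambda x^\alpha)$, and $\sum_n\tau_n(\tau_j/x_{nj})^{1+\eta}\lesssim\tau_j$. In the remaining terms, $(\tau_j/x_{nj})^{1+\eta}\lesssim\tau_j/x$. Moreover, (12) and (13) give $\sum_{n=j}^mH_{mn}\lesssim x^\alpha/(1+\lambda x^\alpha)$. This proves (14), and the same argument proves the last assertion. ∎

For a vector $e$ supported on indices $m\ge j$, define
$$[e]_j=\sup_{\xi>0}\ \xi^{2-\alpha}\sum_{x_{mj}\ge\xi}|e_m|.$$
Dyadic summation gives, for fixed $0\le s<2-\alpha<s'$,
$$\sum_{x_{mj}\ge\xi}|e_m|x_{mj}^{s}\lesssim[e]_j\,\xi^{s-2+\alpha},\qquad \sum_{x_{mj}<\xi}|e_m|x_{mj}^{s'}\lesssim[e]_j\,\xi^{s'-2+\alpha}. \tag{15}$$
Let $G(\lambda)=(\delta+\lambda)^{-1}$, with columns $G_j$.

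**Lemma 8.** *$[e(G_j)]_j\lesssim\tau_j$.*

*Proof. Step 1: convex functions.* Suppose that $W$ vanishes up to $t_{j-1}$, is convex and nonincreasing on $[t_j,T]$, and satisfies $0\le W^m\le x_{mj}^{\alpha-1}$. We claim that $[e(W)]_j\lesssim1$.

We have $\sum_m|e_m(W)|\le2|d_j|+2|d_{j+1}|\lesssim\tau_j^{\alpha-2}$, where $d_{j+1}$ is omitted if $j=M$. This deals with $\xi\le C\tau_j$ for any fixed $C$.

For larger $\xi$, let $m$ be the first index with $x_{mj}\ge\xi$, if there is one. Let $s$ be the midpoint of $[t_{j-1},t_{m-1}]$. If $C$ is large, comparability of adjacent steps gives $s\ge t_j$, $t_{m-1}-s\simeq\xi$ and $W(s)\lesssim\xi^{\alpha-1}$. By convexity,
$$\sum_{n\ge m}|e_n(W)|\le|d_{m-1}(W)|\le\frac{W(s)}{t_{m-1}-s}\lesssim\xi^{\alpha-2}.$$
This proves the claim.

By (11) and (14), $0\le g_j^m\le\psi_j^m\lesssim\tau_j^{3-\alpha}x_{mj}^{\alpha-1}$. Lemmas 6 and 7 and the claim now give
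$$[e(H_j)]_j\lesssim\tau_j,\qquad [e(g_j)]_j+[e(\psi_j)]_j\lesssim\tau_j^{3-\alpha}. \tag{16}$$

*Step 2: a commutator estimate.* Write (8) as $e(V)=(I+N)e(U)$. The matrix $N$ is lower triangular and its first column is zero. For $n\ge2$, its $n$th column is
$$\frac{e(g_n+\psi_{n-1}-g_{n-1})}{\tau_{n-1}+\tau_n}\quad\text{(forward)},\qquad \frac{e(\psi_n)}{\tau_{n-1}+\tau_n}\quad\text{(backward)}.$$
By (16), $[N_{\cdot n}]_n\lesssim\tau_n^{2-\alpha}$. So (15) gives
$$\sum_m|N_{mn}|x_{mn}\lesssim\tau_n,\qquad \sum_m|N_{mn}|\min\{x_{mn}/\xi,1\}^2\lesssim(\tau_n/\xi)^{2-\alpha}. \tag{17}$$
Theorem 1 and the comparability of adjacent steps give
$$\|(I+N)^{-1}\|_{\ell^1\to\ell^1}\lesssim1. \tag{18}$$

Let $e=e(G_j)$. Then $(I+N)e=e(H_j)$, and hence $\|e\|_{\ell^1}\lesssim\tau_j^{\alpha-1}$. Put $\phi_m=\min\{x_{mj}/\xi,1\}^2$ for $m\ge j$. Applying (18) to the vector $(\phi_me_m)$ yields
$$\sum_m\phi_m|e_m|\lesssim\sum_m\phi_m|e_m(H_j)|+\sum_n|e_n|\sum_{m\ge n}|N_{mn}|(\phi_m-\phi_n). \tag{19}$$
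The first sum on the right is $\lesssim\tau_j\xi^{\alpha-2}$, by (15) and (16).

The difference $\phi_m-\phi_n$ vanishes if $x_{nj}\ge\xi$. Otherwise it is at most $2x_{nj}x_{mn}\xi^{-2}+\min\{x_{mn}/\xi,1\}^2$. By (17) and (M),
$$\xi^{2-\alpha}\sum_{m\ge n}|N_{mn}|(\phi_m-\phi_n)\lesssim\tau_nx_{nj}^{1-\alpha}\lesssim\tau_j^\kappa x_{nj}^{2-\alpha-\kappa}.$$
Multiply (19) by $\xi^{2-\alpha}$ and take the supremum over $\xi$. Split the sum over $n$ at $x_{nj}=P\tau_j$, where $P\ge1$. Use the bound on $\|e\|_{\ell^1}$ below this point and (15) above it. We obtain
$$[e]_j\le C\big(\tau_j+P^2\tau_j+P^{-\kappa}[e]_j\big),$$
with $C$ independent of $P$. Since the mesh is finite, $[e]_j<\infty$. Choosing $P$ with $CP^{-\kappa}\le1/2$ completes the proof. ∎

**Proposition 9.** *For $\lambda\ge0$,*
$$|G_{mj}(\lambda)|\lesssim\frac{\tau_jx_{mj}^{\alpha-1}}{1+\lambda x_{mj}^\alpha},\qquad \lambda\sum_j|G_{mj}(\lambda)|\lesssim1.$$

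*Proof.* We have $G=H-HR$, where $R=(\delta-\delta_1)G$. Put $e=e(G_j)$ and $x=x_{mj}$. By (6) and (11),
$$|R_{mj}|\lesssim\sum_{n=j}^m\tau_n^2x_{mn}^{-1-\alpha}|e_n|.$$

If $x_{nj}\ge x/2$, Lemma 8 gives $|e_n|\lesssim\tau_jx^{\alpha-2}$. Also $\tau_n\le\min\{\bar\tau,x_{mn}\}$, where $\bar\tau=\Lambda\tau_j^\kappa x^{1-\kappa}$. By (12), these terms contribute at most a constant times
$$\tau_jx^{\alpha-2}\int_0^\infty\min\{\bar\tau,s\}s^{-1-\alpha}ds\lesssim\tau_jx^{\alpha-2}\bar\tau^{1-\alpha}\lesssim(\tau_j/x)^{1+\eta}.$$

If $x_{nj}<x/2$, use $\tau_n^2\lesssim\tau_j^\eta x_{nj}^{2-\eta}$. By Lemma 8 and (15) with $s'=2-\eta$, these terms contribute at most a constant times $x^{-1-\alpha}\tau_j^{1+\eta}x^{\alpha-\eta}$.

Thus $|R_{mj}|\lesssim(\tau_j/x_{mj})^{1+\eta}$. The first assertion follows from (13) and (14).

Condition (M) also gives $\tau_j/x_{mj}\le\Lambda(\tau_m/x_{mj})^\kappa$. Therefore
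$$\sum_j|R_{mj}|\lesssim\tau_m^{\kappa\eta}\sum_{j\le m}\tau_jx_{mj}^{-1-\kappa\eta}\lesssim1.$$
The second assertion now follows from (13). ∎

## 5. Proof of Theorem 2

Fix $j\le m$ and put $x=x_{mj}$. Since the matrices are triangular, we may restrict them to the indices $j,\dots,m$. For $0<b<1$ use the norm $\|y\|_b=\max_nx_{nj}^{b}|y_n|$. We first extend Proposition 9 to complex arguments.

*Small $z$.* Splitting the sum as before gives $\sum_{n=j}^i\tau_nx_{in}^{\alpha-1}x_{nj}^{\alpha-1}\lesssim x_{ij}^{2\alpha-1}$. So $G(0)$ has operator norm $\lesssim x^\alpha$ with respect to $\|\cdot\|_{1-\alpha}$. Also $\|G_j(0)\|_{1-\alpha}\lesssim\tau_j$. The Neumann series for $G(z)=(I+zG(0))^{-1}G(0)$ gives, for a small constant $c>0$,
$$|G_{mj}(z)|\lesssim\tau_jx^{\alpha-1}\qquad(|z|\le cx^{-\alpha}). \tag{20}$$

*A sector.* Let $\mu>0$ and $b=1-\alpha/2$. By Proposition 9, $\|G_j(\mu)\|_b\lesssim\tau_j\mu^{-1/2}$. Moreover,
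$$\sum_{n=j}^i\mu|G_{in}(\mu)|\,x_{nj}^{-b}\lesssim x_{ij}^{-b}.$$
To see this, use the row-sum bound for the terms with $x_{nj}\ge x_{ij}/2$. For the other terms use $\mu|G_{in}(\mu)|\lesssim\tau_n/x_{ij}$ and (12).

Thus $\mu G(\mu)$ has operator norm at most some $C_1\ge1$ with respect to $\|\cdot\|_b$. Set $\vartheta=1/(2C_1)$. If $|\arg z|\le\vartheta$ and $\mu=|z|$, then $|z-\mu|\le\vartheta\mu$. The Neumann series about $\mu$ gives
$$|G_{mj}(z)|\lesssim\tau_jx^{\alpha/2-1}|z|^{-1/2}\qquad(|\arg z|\le\vartheta). \tag{21}$$

*The operator bound.* By forward substitution, $G_{mj}(z)$ is a polynomial without constant term in the functions $(\delta_{nn}+z)^{-1}$, $j\le n\le m$. The same substitution gives $U^m=\sum_jG_{mj}(A)F^j$.

Let $\mathcal C$ be the positively oriented boundary of $\{|z|\le cx^{-\alpha}\}\cup\{|\arg z|\le\vartheta\}$. All poles of $G_{mj}$ lie outside this set, where $(z-A)^{-1}$ is analytic. Partial fractions and the residue theorem give
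$$G_{mj}(A)=\frac1{2\pi i}\int_{\mathcal C}G_{mj}(z)(z-A)^{-1}dz.$$
This does not require $A$ to be densely defined. By (S), (20) and (21),
$$\|G_{mj}(A)\|\lesssim C_A\tau_j\Big(x^{\alpha-1}+x^{\alpha/2-1}\int_{cx^{-\alpha}}^\infty\mu^{-3/2}d\mu\Big)\lesssim C_A\tau_jx^{\alpha-1}.\qquad∎$$

## 6. Proofs of the error bounds

### Proof of Theorem 3

Since $\|(\delta_{mm}+A)^{-1}\|\lesssim\tau_m^\alpha$, each step has a unique solution by the contraction principle.

*Truncation error.* We claim that
$$\|(u-\Pi^mu)(s)\|\lesssim\tau_n^2t_n^{\nu-3}(t_n-s)\qquad(s\in I_n,\ n\le m). \tag{22}$$
If the stencil on $I_n$ does not contain $t_0$, all its nodes are comparable to $t_n$. Then (22) is the usual quadratic interpolation estimate.

Otherwise $n\le2$. Put
$$J=\tau_1^{-1}\int_0^{t_2}\xi\|u''(\xi)\|\,d\xi\lesssim\tau_1^{\nu-1}.$$
The Peano kernel of linear interpolation on $I_n$ is bounded in modulus by $(t_n-s)\xi/\tau_n$. So the linear interpolation error is $\lesssim J(t_n-s)$. Also, $e_2(u)$ is the integral of $u''$ against the hat function at $t_1$, so $\|e_2(u)\|\le J$. The quadratic correction $q_2(u)\beta_n$, when present, is therefore $\lesssim J(t_n-s)$ too. This proves (22).

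Integration by parts gives
$$\mathcal R^m:=\delta u(t_m)-\partial^\alpha u(t_m)=\int_0^{t_m}k(t_m-s)(u-\Pi^mu)(s)\,ds.$$
By (11) and (22),
$$\|\mathcal R^m\|\lesssim\sum_{n\le m}\tau_n^{3-\alpha}t_n^{\nu-3}(\tau_n/x_{mn})^{1+\alpha}.$$
Let $P$ be the lower triangular matrix with entries $P_{mj}=\tau_jx_{mj}^{\alpha-1}$. The last assertion of Lemma 7 yields
$$\sum_{i\le m}P_{mi}\|\mathcal R^i\|\lesssim\sum_{n\le m}\tau_n^{4-\alpha}t_n^{\nu-3}x_{mn}^{\alpha-1}. \tag{23}$$

*Stability.* Put $y_m=\|u(t_m)-U^m\|$ and $a_m=\|\mathcal R^m\|$. Theorem 2 gives $y\le C_0P(a+Ly)$ componentwise. If $L=0$, (3) follows from (23).

If $L>0$, put $Q_{mj}=P_{mj}e^{\mu(t_m-t_j)}$, where $\mu>0$ and $\mu\max_n\tau_n\le1$. With $x=x_{mj}$, splitting at $x_{nj}=x/2$ and using (12) gives
$$\sum_{n=j}^m\tau_nx_{mn}^{\alpha-1}x_{nj}^{\alpha-1}e^{-\mu(t_m-t_n)}\lesssim x^{\alpha-1}\big(\mu^{-\alpha}+x^\alpha e^{-\mu x/2}\big)\lesssim\mu^{-\alpha}x^{\alpha-1}.$$
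Thus $PQ\lesssim\mu^{-\alpha}Q$ entrywise. Fix $\mu$ so large that $C_0LPQ\le Q/2$; this determines the smallness condition on the steps. Then $(C_0LP)^iP\le2^{-i}Q$ for all $i\ge0$. Iteration gives
$$y\le2C_0Qa\le2C_0e^{\mu T}Pa,$$
and (3) again follows from (23).

*Quasi-graded meshes.* Here $\tau_n^{4-\alpha}t_n^{\nu-3}\simeq M^{-r_\nu}n^{r_\nu+\alpha-4}$. For $n\le m/2$ we have $x_{mn}\simeq t_m$. By (12), the terms of (3) with $n>m/2$ contribute at most a constant times
$$\tau_m^{3-\alpha}t_m^{\nu-3+\alpha}\simeq t_m^{\alpha-1}M^{-r_\nu}m^{r_\nu+\alpha-3}.$$
So the right side of (3) is
$$\lesssim t_m^{\alpha-1}M^{-r_\nu}\sum_{n\le m}n^{r_\nu+\alpha-4}.$$
Estimating this sum in the three cases, with $m\simeq Mt_m^{1/r}$, gives (4). ∎

### Proof of Corollary 4

(a) The heat kernel of $A$ has a Gaussian upper bound for all times [2]. By Ouhabaz's theorem [11], a self-adjoint semigroup with such a bound is bounded holomorphic of angle $\pi/2$ on $L_p$ for $1\le p<\infty$. Thus (S) holds in these spaces for every $\vartheta>0$. The case $p=\infty$ follows from $p=1$ by duality.

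(b) Let $A_h=-\Delta_h$, let $P_h$ be the $L_2$ projection, and let $R_h$ be the Ritz projection. We use three known facts.

* In the maximum norm, $A_h$ satisfies (S) for every $\vartheta>0$, uniformly in $h$ [1].
* $P_h$ is uniformly bounded in the maximum norm [14].
* $\|R_hv-v\|_{L_\infty}\lesssim h^2|\ln h|\,\|v\|_{W^2_\infty}$ for $v$ vanishing on $\partial\Omega$ [14].

Put $\varrho=R_hu-u$ and $E^m=R_hu(t_m)-u_h^m$. Then $E^0=0$ and
$$\delta E^m+A_hE^m=P_h\big(\mathcal R^m+\delta\varrho(t_m)\big).$$
We have $\|d_n(\varrho)\|_{L_\infty}\lesssim h^2|\ln h|\,t_n^{\alpha-1}$. Since adjacent steps are comparable, $\|(\Pi^m\varrho)'(s)\|_{L_\infty}\lesssim h^2|\ln h|\,s^{\alpha-1}$. Hence $\|\delta\varrho(t_m)\|_{L_\infty}\lesssim h^2|\ln h|$.

Theorem 2 and (23) now give $\|E^m\|_{L_\infty}\lesssim\mathcal E^m+h^2|\ln h|$. Adding the bound for $\varrho(t_m)$ completes the proof. ∎

## 7. Scope of the mesh condition

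Unlike Theorem 1, Theorem 2 cannot hold with one constant on all meshes. Take the forward scheme with $A=0$, $F^1=1$ and $F^2=0$. Then
$$d_1=\Gamma(2-\alpha)\tau_1^{\alpha-1},\qquad d_1+q_2\Big(\frac{2t_2}{2-\alpha}-\tau_1\Big)=0.$$
As $\tau_1\to0$ with $t_2$ fixed, $U^2=t_2(d_1+q_2\tau_2)\sim\frac\alpha2t_2d_1\to\infty$. So some mesh regularity is necessary.

Condition (M) does not allow arbitrarily long geometric runs of steps with fixed $\Lambda$ and $\kappa$. It therefore neither contains nor is contained in the ratio conditions of [12, 13]. It does cover all quasi-graded meshes, including the standard and modified graded meshes. On any mesh satisfying (M), the bound (3) with $\nu=\alpha$ implies the $L_2(\Omega)$ bound of [12], because $\sum_{n\le m}\tau_nt_n^{-\alpha}x_{mn}^{\alpha-1}\lesssim1$.

The constants in Theorem 1 are independent of $\alpha$. We make no such claim for Theorems 2 and 3.
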